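# Sharper bounds for reversible reachability in vector addition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux proved that mutually reachable configurations of a $d$-dimensional vector addition system are joined by runs of polynomial length in the unary size of the instance, with degree $d^{\Theta(d)}$. We lower the degree to $O(1.93^d)$, which also improves the known bound for coverability. We show that the degree is at least $\Omega(1.618^d)$. Leroux later bounded the run length linearly in the difference of the two configurations. We show that the optimal coefficient in that bound has degree $d^{(1/2+o(1))d}$.

## 1. Introduction

A *$d$-VASS* has $n$ states and transitions $(p,a,q)$ with $a\in\{-m,\dots,m\}^d$, where $d,m\ge1$. A configuration is a state together with a vector in $\mathbb N^d$. A transition adds $a$ to the vector, provided that the result is nonnegative. We write $\|\cdot\|$ for the maximum norm of counter vectors and $\operatorname{dist}(u,v)$ for the length of a shortest run from $u$ to $v$. We write $u\equiv v$ if each of $u,v$ is reachable from the other. A vector addition system (VAS) is the case $n=1$.

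### Previous results

- Leroux [1] proved that deciding $u\equiv v$ is EXPSPACE-complete. His main bound is that, in a VAS, $u\equiv v$ implies
$$\operatorname{dist}(u,v)\le 17d^2\big((1+2m)(1+2\max(\|u\|,\|v\|))\big)^{15d^{d+2}}.$$
- Leroux [2, 3] then proved a *uniform* bound of the form $\|u-v\|\cdot(3dm)^{d^{(2+o(1))d}}$.
- Coverability reduces to reversible reachability. For coverability, Künnemann, Mazowiecki, Schütze, Sinclair-Banks and Węgrzycki [5] improved Rackoff's exponent $2^{O(d\log d)}$ [4] to $2^{O(d)}$. They state the exponent $4^d$. Their recurrence has the form $L_d\approx L_0L_1\cdots L_{d-1}$, so it cannot give a base below $2$. Their result was extended to geometric dimension in [6].
- Lipton [7] gave the lower bound $2^{\Omega(d)}$ on the exponent. The best constant I know is in Yap's construction for commutative Thue systems [8], whose exponent is about $2^{d/2}$.

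### New results

All constants hidden in $O(\cdot)$ are absolute. The Fibonacci numbers are $F_0=0$, $F_1=1$, $F_2=1,\dots$

**Theorem 1.**

(a) If $u\equiv v$, then $\operatorname{dist}(u,v)\le\big(2nm(1+\|u\|+\|v\|)\big)^{O(1.93^d)}$.

(b) For all $d\ge1$ and $s\ge2$ there is a $d$-VASS with $m=1$ and $2^{O(d)}s$ states that has configurations $u\equiv v$ with zero counters and $\operatorname{dist}(u,v)\ge s^{F_{d+2}}$.

**Theorem 2.**

(a) If $u\equiv v$, then $\operatorname{dist}(u,v)\le(1+\|u-v\|)\,(2nm)^{2^{O(d)}d^{d/2}}$.

(b) For all large $d$ and all even $m\ge3^d$ there is a $d$-VASS with at most $m$ states and updates bounded by $m$ that has configurations $u\equiv v$ with $\|u-v\|=1$ and
$$\operatorname{dist}(u,v)\ge m^{d^{(1/2-o(1))d}}.$$

Thus the exponent of the uniform bound is $d^{(1/2+o(1))d}$. In particular, no uniform bound has exponent $2^{O(d)}$.

**Corollary 3.** If $u$ can reach a configuration $\ge v$, then it can do so within the bound of Theorem 1(a).

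*Proof.* Add a fresh state $f$. Enter it from the state of $v$ by subtracting the vector of $v$. Give $f$ loops that decrement the counters, and a transition to the state of $u$ that adds the vector of $u$. Then $u\equiv f(0)$, and every run from $u$ to $f(0)$ begins with a covering run. ∎

The *reversibility domain* of a transition is the upward-closed set of configurations in which it can be fired and afterwards undone. Its minimal elements were bounded in [1] with exponent $d^{O(d^2)}$. Theorem 2 and its proof show that the optimal exponent is again $d^{(1/2+o(1))d}$; see the end of Section 6.

The upper bounds also apply to Petri nets, using one extra state per transition. The lower bounds transfer to VAS with three extra counters and polynomially larger updates [9]. The optimal base in Theorem 1 remains open: it lies between the golden ratio and $1.93$.

The upper bounds follow Leroux's plan of projecting, pumping and connecting. They use the thin configurations of [5] and hill cutting in the style of [10]. The main new ingredients are Lemma 6 and the constructions of Sections 5 and 6.

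## 2. Projecting and connecting

In Sections 2–4 we assume $m=1$. To achieve this, split each transition into unit steps that are monotone in every counter. The result has $(2nm)^{O(d)}$ states, and both upper bounds absorb the extra factor $O(d)$ in the exponent.

Let $K\subseteq[d]=\{1,\dots,d\}$. In a *$K$-run*, only the counters in $K$ must stay nonnegative; the others range over $\mathbb Z$. Mutual reachability by $K$-runs is written $\equiv_K$, and its classes are *$K$-classes*. All $d$ counters must still reach their exact target values. The *$K$-projection* of a configuration consists of its state and its counters in $K$.

A $K$-run is *reversible* if its endpoints are $\equiv_K$-equivalent. This holds if and only if each of its steps is reversible. We often use the following fact.

> **Translation.** Adding a vector that is nonnegative on $K$ to all configurations of a reversible $K$-run gives a reversible $K$-run.

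Fix positive integer thresholds $M_0,M_1,\dots$ with $M_{k+1}\ge2M_k$. A configuration is *$K$-thick* if, for some $J\subsetneq K$, all its counters in $K\setminus J$ are at least $M_{|J|}$. Otherwise it is *$K$-thin*. Equivalently, it is thin if its sorted values $a_0\le\dots\le a_{k-1}$ on $K$ satisfy $a_j<M_j$, where $k=|K|$. Put
$$V_k=n\,k!\,M_0\cdots M_{k-1},\qquad A_0=n,\qquad A_k=kV_{k-1}\quad(k\ge1).$$
Note that $A_k\le V_k$.

The $K$-thin configurations have at most $V_k$ different $K$-projections. Removing a largest counter from $K$ preserves thinness. So for $k\ge1$:

> **Pigeonhole.** Among more than $A_k$ configurations that are $K$-thin, two have the same $(K\setminus\{z\})$-projection for some $z\in K$.

Call the thresholds *adequate* if $M_k\ge8A_k$ for all $k\le d$ and the following holds in every $d$-VASS with $n$ states and unit updates.

> **Escape.** If a $K$-class has a $K$-thick member, then each member reaches a $K$-thick member by a reversible $K$-run of length at most $M_{|K|}/8$.

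By translation, a shortest such run repeats no $K$-projection. Hence $M_k\ge8V_k$ suffices for both requirements at index $k$.

**Lemma 4.** Suppose that the thresholds are adequate and $u\equiv v$. There is a set $I\subseteq[d]$ such that the $I$-class $S$ of $u$ has the following properties.

1. $S$ has at most $A_{|I|}$ different $I$-projections.
2. There are ordinary runs $u\to^*u^+$ and $v^-\to^*v$ inside $S$, of length at most $M_d$, such that all counters outside $I$ are at least $M_{|I|}/2$ in $u^+$ and $v^-$.

*Proof.* Let $S_K$ be the $K$-class of $u$, so $S_K\subseteq S_J$ when $J\subseteq K$. Call $K$ *closed* if all members of $S_K$ are $K$-thin. The empty set is closed.

Start with $K_0=[d]$ and $u_0=u$. If $K_t$ is not closed, use Escape to go from $u_t$ to a $K_t$-thick configuration $u_{t+1}\in S_{K_t}$. Let $K_{t+1}\subsetneq K_t$ witness its thickness. The process ends at a closed set $I$ and a configuration $u^+$.

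The part of the run after $u_t$ has length at most $\sum_{j\le|K_t|}M_j/8\le M_{|K_t|}/4$. The counters dropped at $u_t$ are at least $M_{|K_t|}$ there, so they stay at least $M_{|I|}/2$ afterwards. The whole run is therefore an ordinary run, and it lies in $S_I$.

The set $I$ contains every closed set $J$. Indeed, suppose that $J\subseteq K_t$. Then $u_{t+1}\in S_J$ is $J$-thin, while its counters in $J\setminus K_{t+1}$ are at least $M_{|J\cap K_{t+1}|}$. This forces $J\subseteq K_{t+1}$.

So $I$ is the largest closed set. The reversed VASS has the same classes. Applying the construction to it from $v$ thus ends at the same $I$, which proves (2).

For (1), the case $I=\emptyset$ is clear. Otherwise, if (1) fails, Pigeonhole gives $s,s'\in S$ with equal $(I\setminus\{z\})$-projections and $s(z)<s'(z)$. By translation, $s+j(s'-s)\in S$ for all $j\ge0$. This contradicts closedness. ∎

The next lemma is a version of one in [2, 3]. We use the Steinitz lemma [11]: vectors in $\mathbb R^d$ of norm at most $1$ and sum zero can be ordered so that all partial sums have norm at most $d$. We apply it as in [12].

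**Lemma 5.** There is an integer $E(A)=(2dA)^{O(d)}$ with the following property. Let $G$ be a strongly connected graph with at most $A$ nodes and edge effects in $\{-1,0,1\}^d$, in which every edge lies on a closed walk of effect zero. Suppose that some walk from $p$ to $q$ has effect $\delta$. Then there is such a walk of length at most $E(A)(1+\|\delta\|)$ whose prefix effects all lie within distance $E(A)$ of the segment $[0,\delta]$.

*Proof.* Every walk can be undone by a walk of opposite effect. Hence the effects of closed walks at $p$ form the group $L$ generated by the effects of the simple cycles. These generators have norm at most $A$.

First let $\eta\in L$ with $\|\eta\|\le2dA+1$. Decompose a closed walk at $p$ of effect $\eta$ into simple cycles and a closed walk of length at most $A^2$ that visits the same nodes. The cycle effects have a sum $\sigma$ with $\|\sigma\|=O(dA^2)$. Apply the Steinitz lemma to these effects minus their average. This orders them with partial sums of norm at most $2dA+\|\sigma\|$. Discard the cycles between equal partial sums and reinsert the others. We get a closed walk at $p$ of effect $\eta$ and length at most $E_0=(2dA)^{O(d)}$.

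In general, let $\delta_0$ be the effect of a simple path from $p$ to $q$. Then $\eta=\delta-\delta_0$ lies in $L$. Put $t=\|\eta\|$. Every point in the real span of $L$ is within $dA$ of $L$. So there are $\eta_0=0,\eta_1,\dots,\eta_t=\eta$ in $L$, with $\eta_i$ within $dA$ of $i\eta/t$ for $0<i<t$. Realize each difference $\eta_{i+1}-\eta_i$ in at most $E_0$ steps, and then follow the simple path. The length is at most $(\|\delta\|+A)E_0+A$, and all prefix effects are within $E_0+(d+2)A$ of $[0,\delta]$. ∎

Apply Lemma 5 to the graph whose nodes are the $I$-projections of the class $S$ from Lemma 4, and whose edges are the projected steps inside $S$ with their full effects. Writing $E=E(A_{|I|})$, we obtain:

$$\operatorname{dist}(s,s')\le E\,(1+\|s-s'\|)\quad\text{for all }s,s'\in S\text{ whose counters outside }I\text{ are at least }E.\tag{1}$$

### Proof of Theorem 2(a)

Define $M_k=8V_kE(A_k)$ recursively. These thresholds are adequate, and (1) applies to $u^+$ and $v^-$. Hence
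$$\operatorname{dist}(u,v)\le2M_d+M_d(1+\|u-v\|+2M_d).$$
Put $v_k=\log(2dV_k)$ and $v_{-1}=v_0$. We have $V_{k+1}=8(k+1)V_k^2E(A_k)$, and $A_k=kV_{k-1}$ for $k\ge1$. So, for an absolute constant $C$,
$$v_{k+1}\le2v_k+Cd\,v_{k-1}\qquad(0\le k\le d).$$
By induction, $v_k\le(2+\sqrt{Cd})^{k+1}v_0$. Therefore $\log M_d\le v_{d+1}\le2^{O(d)}d^{d/2}\log(2n)$. ∎

## 3. A faster escape

The counting bound $V_k$ for Escape leads to the exponent $2^d$. The following lemma does better.

**Lemma 6.** Suppose that $M_{j+1}\le M_j^2$ for all $j$. Let $k=|K|\ge3$ and put
$$R=M_{k-3},\qquad T=M_{k-2},\qquad N=k(k-1)V_{k-2}.$$
If a $K$-class has a $K$-thick member, then each member $u$ reaches a $K$-thick member by a reversible $K$-run of length $O(N^2TR)$.

The idea is to take a shortest run that pumps one counter $z$, and to try to trade $z$ for a second counter $y$. If trading is expensive, then $z$ climbs a high hill along the pump. By minimality, the two sides of this hill trade $y$ for $z$ and back at a profit. Repeating these trades speeds up the pump.

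*Proof.* We have
$$A_k=NT,\qquad A_{k-1}\le N,\qquad R\le N,\qquad T\le R^2\le NR,\qquad M_{k-1}\le NTR.$$
Reversibility of a step does not depend on the values of counters outside $K$, so we display only those in $K$. Call a reversible run *cheap* if its length is $O(N^2TR)$. Raising one counter to $M_{k-1}$, or two counters to $T$, produces a thick configuration.

**Step 1: a shortest pump.** Take a shortest reversible run from $u$ to a thick configuration. We may assume that it has more than $NT$ steps. Two of its first $NT+1$ configurations then agree except on some counter $z$. The later one has larger $z$, since otherwise we could delete the factor between them.

Rotate this factor so that it starts at a minimum of $z$. We obtain a configuration $w$, reached within $NT$ steps, and a *pump*: a reversible run from $w$ to $w+ge_z$, for some $g\ge1$, along which $z\ge w(z)$. Keeping $w$ and $z$ fixed, let $\gamma$ be a shortest pump, and let $g$ be its gain. Then $|\gamma|\le NT$. A *round* is one traversal of $\gamma$, so $O(NR)$ rounds are cheap.

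A *loop* is a nonempty factor of $\gamma$ whose endpoints have the same $(K\setminus\{z\})$-projection. Every loop increases $z$, since otherwise deleting it would give a shorter pump. Two cases are now immediate.

- If a loop has length at most $N$, repeat it $M_{k-1}$ times.
- If some configuration of $\gamma$ is $(K\setminus\{z\})$-thick, then $T$ rounds and part of another round reach a $K$-thick configuration.

Assume that neither case occurs. Then $|\gamma|>N$, because $\gamma$ is itself a loop. By Pigeonhole, two of its first $N+1$ configurations have the same $(K\setminus\{y,z\})$-projection for some counter $y\ne z$. Fix this $y$.

Call the $(K\setminus\{y,z\})$-projection the *base*. A *chord* is a nonempty factor of $\gamma$ whose endpoints have the same base, and $\Delta y,\Delta z$ denote its effects. We have found a chord of length at most $N$. It is not a loop, so it has $\Delta y\ne0$.

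**Step 2: buying $y$.** Given a chord with $\Delta y\ne0$, a *buying round* is a round in which this chord is doubled if $\Delta y>0$, and omitted if $\Delta y<0$. It raises $y$ by $|\Delta y|$ and lowers $z$ by at most $|\Delta z|$. By translation, it is reversible from $w+s$ whenever $s\ge0$ and $s(z)\ge|\Delta z|$.

If $\Delta y\,\Delta z\ge0$, a buying round needs no surplus of $z$ and raises both counters. Then $T$ such rounds finish the proof. So assume:

(i) In every chord with $\Delta y\ne0$, we have $\Delta y\,\Delta z<0$.

Suppose that some configuration of $\gamma$ is $(K\setminus\{y,z\})$-thick. Perform $R(N+1)$ plain rounds, followed by $R$ buying rounds with the chord from Step 1. Both $y$ and $z$ now have a surplus of at least $R=M_{k-3}$, so part of another round reaches a $K$-thick configuration. Hence we may assume that all bases are thin, which gives:

(ii) At most $N$ bases occur on $\gamma$.

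Let $\lambda$ be the least ratio $|\Delta z|/|\Delta y|$ among chords with $\Delta y\ne0$. Then $0<\lambda\le N$. Since $y<T$ on $\gamma$, a chord attaining $\lambda$ has $|\Delta y|<T$. With this chord, $\lceil T/|\Delta y|\rceil$ buying rounds raise $y$ by at least $T$ and spend at most $2\lambda T$ units of $z$. It therefore suffices to reach cheaply some $w+s$ with
$$s\ge0,\qquad s(z)\ge C:=\lceil2\lambda T\rceil+T.$$

If $\lambda T\le NR$, plain rounds do this. So assume $\lambda>NR/T\ge1$, and put
$$\alpha=\lfloor N/\lambda\rfloor,\qquad H=\alpha N,\qquad D=5\alpha^2N.$$
Then
$$1\le\alpha\le T/R\le R,\qquad C\le4\lambda T,\qquad C\alpha\le4NT,\qquad CD\le20N^2TR.\tag{2}$$
If a loop has length at most $D$, repeat it $C$ times. If $g>H$, then $4T$ plain rounds suffice. So assume:

(iii) Every loop is longer than $D$, and $g\le H$.

**Step 3: a profitable hill.** Every factor of $\gamma$ on which $z$ varies by at most $2H$ has fewer than $D$ steps. Otherwise, take $D+1$ consecutive configurations of it. Two of them with the same base differ on $y$ by (iii), and so differ on $z$ by at least $\lambda$. By (ii),
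$$D+1\le N(2H/\lambda+1)\le N\big(2\alpha(\alpha+1)+1\big)\le D,$$
which is impossible.

Since $|\gamma|>D$, the maximum $h$ of $z$ on $\gamma$ exceeds $w(z)+2H$. As $g\le H$, both endpoints of $\gamma$ have $z<h-H$. Take a position where $z=h$, and the maximal factor around it on which $z\ge h-H$. This *hill* has fewer than $D$ steps, and it starts and ends at height $h-H$.

On the ascending side, consider the first visits to the heights $h-H,\dots,h$. Among any $N+1$ consecutive ones, two have the same base. This gives $\alpha$ step-disjoint *ascending* chords with $1\le\Delta z\le N$. They are not loops, so by (i) and the definition of $\lambda$ they satisfy $-\alpha\le\Delta y\le-1$. In the same way, the other side has $\alpha$ step-disjoint *descending* chords with $-N\le\Delta z\le-1$ and $1\le\Delta y\le\alpha$.

Any two sequences of $\alpha$ integers in $[1,\alpha]$ have nonempty subsequences with equal sums. To see this, let their partial sums be $a_0,\dots,a_\alpha$ and $b_0,\dots,b_\alpha$, with $a_\alpha\le b_\alpha$. For each $i$, take the least $j$ with $b_j\ge a_i$. The $\alpha+1$ differences $b_j-a_i$ lie in $[0,\alpha-1]$, so two coincide, and subtracting proves the claim.

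We can therefore select ascending chords with total $\Delta y=-\sigma$ and descending chords with total $\Delta y=\sigma$, for some $\sigma\ge1$. Let $e$ be the total $\Delta z$ of all selected chords. We claim that $e\ge1$.

Suppose that $e\le0$, and delete the selected chords. No remaining step has its $y$-value lowered. The value of $z$ is lowered by at most $H$ inside the hill, and is not lowered elsewhere. So we get a shorter $K$-run $\gamma'$ from $w$ to $w+(g-e)e_z$ along which $z\ge w(z)$. Moreover, $\gamma'$ becomes reversible when translated by $He_z$. Let $\Delta$ and $\Delta'$ be the full effects of $\gamma$ and $\gamma'$ in $\mathbb Z^d$. Translation gives
$$w\ \equiv_K\ w+H\Delta\ \equiv_K\ w+H\Delta+\Delta'\ \equiv_K\ w+\Delta'.$$
So $\gamma'$ is itself reversible, and is a shorter pump. This contradiction proves $e\ge1$.

**Step 4: acceleration.** Let $r=\lceil R/\alpha\rceil\le2R/\alpha$. Starting from $w$, do the following.

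1. Perform $rH$ plain rounds. This gives a surplus of at least $rH$ on $z$.
2. Perform one round in which each selected descending chord is repeated $r$ extra times. This spends at most $rH$ units of $z$ and gives a surplus of $r\sigma$ on $y$.
3. Perform $\lceil C/r\rceil$ rounds in which every selected chord is repeated $r$ extra times.

Within a round of the third kind, the accumulated extra effect on $y$ stays in $[-r\sigma,0]$ and ends at $0$. The accumulated extra effect on $z$ first rises and then falls to $re\ge r$, so it is never negative. Thus all steps are reversible by translation, and the final surplus of $z$ is at least $C$.

The total length is at most
$$rH\cdot NT+(C/r+2)(NT+rD).$$
By (2), we have $rH\le2NR$, $C/r\le4NT/R\le4NR$, $rD\le10NR^2$ and $CD\le20N^2TR$. So the run is cheap. ∎

## 4. Proof of Theorem 1(a)

We first reduce to $u=p(0)$ and $v=q(0)$. Join a fresh state $p$ to the state of $u$ by a path of nonnegative unit steps whose total effect is the vector of $u$. Add the inverse of each of these steps. Do the same for $v$, with a fresh state $q$. Excursions into these paths have effect zero, so they create no shortcuts. This adds $O(1+\|u\|+\|v\|)$ states.

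Let $c=1.925$, $B=(2n)^\kappa$ and $M_k=\lceil B^{c^k}\rceil$, where $\kappa$ is a large absolute constant. Then $2M_k\le M_{k+1}\le M_k^2$. For $k\le2$ we have $M_k\ge8V_k$, because $1<c$ and $1+c<c^2$. For $k\ge3$, the quantities of Lemma 6 satisfy
$$A_k\le N^2TR\le4^kn^2(k!)^2B^{\beta c^{k-2}},\qquad \beta=\frac2{c-1}+1+\frac1c<3.69.$$
Since $c^2>3.70$, the threshold $M_k$ has a spare factor $B^{0.01c^{k-2}}$. For large $\kappa$, this factor exceeds any fixed multiple of $4^kn^2(k!)^2$ for all $k\ge3$. So the thresholds are adequate.

Apply Lemma 4. From $u^+$, follow fewer than $A_{|I|}\le M_{|I|}/8$ steps inside $S$ to return to the $I$-projection of $u$. The counters outside $I$ stay positive. This gives a run $p(0)\to^*p(a)$ inside $S$, of length at most $2M_d$, where $a$ is zero on $I$ and positive elsewhere. Symmetrically, there is such a run $q(b)\to^*q(0)$.

Repeat these two runs $E$ times each, and join $p(Ea)$ to $q(Eb)$ by (1). The total length is
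$$O(E^2M_d)\le(2dM_d)^{O(d)}\le(2n)^{d^{O(1)}c^d}.$$
Undoing the reductions costs another polynomial factor in $d$ in the exponent, and $d^{O(1)}c^d=O(1.93^d)$. ∎

## 5. Proof of Theorem 1(b)

We describe VASS by programs. The instruction **loop** $\{P\}$ repeats $P$ any number of times. Calls are expanded with fresh states. A *complete run* goes from the entry of a program to its exit.

As in Lipton's construction [7], programs for smaller numbers build programs for larger ones. As in [13], a final test forces earlier loops to have been maximal. We save counters by letting additions and tests share their workspace.

Put $t_k=s^{F_k}$, so $t_{k+2}=t_{k+1}t_k$. The following programs with index $k$ use the work counters $x_1,\dots,x_k$ and one further counter $z$.

- $\mathrm{Add}_{-1}(\pm z)$ changes $z$ by $\pm1$.
- $\mathrm{Add}_0(\pm z)$ and $\mathrm{Add}_1(\pm z)$ change $z$ by $\pm s$, in unit steps.
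- $\mathrm{Test}_0(z)$ is $\mathrm{Add}_0(-z)$.
- For $k\ge0$, $\mathrm{Test}_{k+1}(z)$ is

  **loop** $\{\mathrm{Add}_k(-z);\ x_{k+1}\mathrel{+}=1\}$; $\ \mathrm{Test}_k(x_{k+1})$.
- For $k\ge0$, writing $a=x_{k+1}$ and $b=x_{k+2}$, $\mathrm{Add}_{k+2}(\pm z)$ is

  $\mathrm{Add}_{k-1}(+b)$;

  **loop** $\{b\mathrel{-}=1;\ \mathrm{Add}_k(+a)\}$;

  **loop** $\{a\mathrel{-}=1;\ b\mathrel{+}=1;\ \mathrm{Add}_k(\pm z)\}$;

  $\mathrm{Test}_k(b)$.

**Lemma 7.** Suppose that the work counters are initially zero.

1. Every complete run of $\mathrm{Add}_k(\pm z)$ changes $z$ monotonically by exactly $\pm t_{k+1}$ and ends with zero work counters. Such a run exists whenever the resulting value of $z$ is nonnegative.
2. If initially $z\le t_{k+2}$, then $\mathrm{Test}_k(z)$ has a complete run exactly when $z=t_{k+2}$. Every such run ends with $z$ and the work counters equal to zero.

*Proof.* We use induction; the base cases are immediate.

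In $\mathrm{Test}_{k+1}(z)$ with $z\le t_{k+3}$, each iteration subtracts $t_{k+1}$. So there are at most $t_{k+2}$ iterations. The final test succeeds exactly when there are $t_{k+2}$ of them, which proves (2).

In $\mathrm{Add}_{k+2}$, the first call sets $b=t_k$. After $j\le t_k$ iterations of the first loop,
$$a+b=t_k+j(t_{k+1}-1)\le t_{k+2},$$
with equality only for $j=t_k$. The second loop preserves $a+b$. So the final test applies and forces $b=t_{k+2}$. Hence $j=t_k$, and the second loop goes from $(a,b)=(t_{k+2},0)$ to $(0,t_{k+2})$. It changes $z$ by $\pm t_{k+2}t_{k+1}=\pm t_{k+3}$. These choices do give a complete run, which proves (1). ∎

Each program makes at most four calls of smaller index, so $\mathrm{Test}_d(z)$ has $2^{O(d)}s$ states. Erase the counter $z$ from it to get a $d$-VASS. A complete run from zero exists and ends at zero. Every complete run from zero contains at least $t_{d+2}$ erased decrements: with only $t<t_{d+2}$ of them, it would lift to a complete run of $\mathrm{Test}_d$ from $z=t$.

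Add a transition of effect zero from the exit to the entry. The zero configurations $u$ at the entry and $v$ at the exit then satisfy $u\equiv v$. Every run from $u$ to $v$ begins with a complete run, so $\operatorname{dist}(u,v)\ge s^{F_{d+2}}$. ∎

## 6. Proof of Theorem 2(b)

We build nested loops with $\ell$ levels. At level $j$, a pair of counters of constant sum $Y_j$ limits the number of iterations. We assign prices to the counters so that the programs never gain value, and break even only if they are long. A closed run must break even. The numbers $Y_j$ grow roughly by $g$-th powers, and all levels share the same $g+2$ auxiliary counters.

Fix $\ell\ge2$, $g\ge4$ and an even $m>4\cdot5^\ell+1$. Notation is local to this section.

### 6.1 Numbers

Define
$$X_1=m,\quad W_j=X_j-1,\quad N_0=1,\quad N_j=W_jX_j^g,\quad X_{j+1}=N_j/N_{j-1}.$$

We claim that $X_j$ is an even integer, that $N_{j-1}$ divides $X_j^{g-2}$, and that $N_{j-1}\le X_j^2$. This holds for $j=1$. If it holds for $j$, then $X_{j+1}$ is an integer multiple of $W_jX_j^2$. Since $2(g-2)\ge g$, it follows that $N_j$ divides $X_{j+1}^{g-2}$. Also
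$$X_{j+1}\ge X_j^{g-2}\ge N_{j-1},\tag{3}$$
so $N_j=X_{j+1}N_{j-1}\le X_{j+1}^2$. This proves the claim.

Define integers $Y_j$ by $X_j=2Y_j+4$, so $W_j=2Y_j+3$. Put $D_j=\prod_{i\le j}(X_i+1)$. By (3) and induction,
$$W_{j+1}\ge W_j(X_j+1),\qquad W_j>4\cdot5^\ell D_{j-1}.\tag{4}$$

Define $\omega_{\ell+1}=0$ and $\omega_j=(1+\omega_{j+1})/W_j$ for $j=\ell,\dots,1$. For $j\le\ell$ we have $1/W_j\le\omega_j\le2/W_j$ and $\sum_{i\ge j}\omega_i\le2\omega_j$. For $1\le j<\ell$,
$$\frac{\omega_{j+1}}{N_{j-1}}-\frac{\omega_j}{X_j^g}=\frac{X_{j+1}\omega_{j+1}-(1+\omega_{j+1})}{N_j}=\frac{\omega_{j+2}}{N_j}.$$
Summing over $j$ gives the identity on which the construction rests:
$$\sum_{j<\ell}\omega_jX_j^{-g}=\omega_2.\tag{5}$$

### 6.2 Counters and prices

The $2\ell+g+2$ counters are $p,w,z_1,\dots,z_g$ and the pairs $(y_j,\bar y_j)$ for $1\le j\le\ell$. Let $\mathbf p,\mathbf w,\mathbf z_t$ be the corresponding unit vectors. Let $\mathbf y_j$ be the vector with $+1$ on $y_j$ and $-1$ on $\bar y_j$.

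Define a linear form $\Psi$ by the following prices.

| counter | $p$ | $w$ | $z_t$ | $y_j$ | $\bar y_j$ |
|---|---|---|---|---|---|
| price | $1$ | $\omega_1$ | $\sum_{i<\ell}\omega_iX_i^{-t}$ | $\omega_j$ | $0$ |

Let $\Psi_j$ be $\Psi$ with the prices of $y_1,\dots,y_j$ set to zero. Put
$$\mathbf k=\mathbf p+\mathbf z_g-W_1\mathbf w,\qquad \mathbf c_0=\mathbf w,\qquad \mathbf c_j=W_j\mathbf c_{j-1}-\mathbf p.$$
Then $\Psi(\mathbf k)=0$ by (5), and $\Psi(\mathbf c_j)=\omega_{j+1}$.

### 6.3 Programs

A *label of level $j$* is a formal multilinear polynomial $f$ in $Y_1,\dots,Y_j$ whose coefficients are integer combinations of the $\mathbf z_t$ and $\mathbf y_i$. We require that no monomial containing $Y_i$ has a $\mathbf y_i$-component. In numerical statements, such as those about $\Psi(f)$, labels are evaluated at the integers $Y_i$.

For $j\ge1$, write uniquely
$$f=Y_jf_1+f_0+(b^+-b^-)\,\mathbf y_j.$$
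Here $f_0,f_1$ are labels of level $j-1$ without $\mathbf y_j$. The scalar polynomials $b^\pm$ in $Y_1,\dots,Y_{j-1}$ have nonnegative coefficients and no common monomial.

The program $P_0(f)$ is one transition of effect $\mathbf w+f$. For $j\ge1$, the program $P_j(f)$ is:

1. add $-\mathbf p$;
2. **loop** {add $\mathbf y_j$};
3. $P_{j-1}(-b^-\mathbf y_j)$; **loop** {add $-\mathbf y_j$; $P_{j-1}(0)$}; $P_{j-1}(b^+\mathbf y_j)$; **loop** {add $-\mathbf y_j$; $P_{j-1}(0)$};
4. **loop** {add $\mathbf y_j$};
5. **loop** {add $-\mathbf y_j$; $P_{j-1}(f_1)$};
6. $P_{j-1}(f_0)$.

The program text depends only on the coefficients of $f$, and not on the large integers $Y_j$.

The labels we need come from generating functions, as in Newton's identities. Work with power series in $\zeta$ modulo $\zeta^{g+1}$, and read $X_i$ as $2Y_i+4$. Put
$$\rho_j=\prod_{i\le j}(X_i-\zeta)\cdot\Big(\sum_{t=1}^g\mathbf z_t\zeta^t-\sum_{i\le\min(j,\ell-1)}\mathbf y_i\,\frac{\zeta}{X_i-\zeta}\Big).\tag{6}$$
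The denominators cancel, so the coefficient $\rho_{j,t}$ of $\zeta^t$ is a label of level $j$. We have $\rho_{j,0}=0$ and
$$\rho_j=(2Y_j+4-\zeta)\rho_{j-1}-\mathbf y_j\,\zeta\prod_{i<j}(X_i-\zeta),\tag{7}$$
where the last term is omitted for $j=\ell$. By the choice of prices,
$$\Psi(\rho_j)=\prod_{i\le j}(X_i-\zeta)\sum_{j<i<\ell}\omega_i\frac{\zeta}{X_i-\zeta}.$$
Consequently
$$\Psi(\rho_{\ell,t})=0,\qquad|\Psi(\rho_{j-1,t})|\le2D_{j-1}\omega_j/X_j\quad(1\le j\le\ell).\tag{8}$$

**The VASS** has a hub state $h$. The following lead from $h$ back to $h$:

- a transition of effect $\mathbf k$;
- the program $P_\ell(0)$;
- the programs $P_\ell(-\rho_{\ell,t})$ for $1\le t\le g$.

**Lemma 8.** Every label $f$ of level $j\ge1$ occurring in this VASS satisfies $|\Psi(f_1)|<\omega_j$ and $b^\pm\le Y_j$. The VASS has $O(g6^\ell)$ states and updates bounded by $m$.

*Proof.* We show by downward induction that each occurring label of level $j$ has one of two forms:

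- (I) $\sum_ta_t\rho_{j,t}$, with integers $a_t$ such that $\sum_t|a_t|\le5^{\ell-j}$;
- (II) $\pm b\,\mathbf y_i$, with $i>j$ and $0\le b\le5^{\ell-j}\prod_{r\le j}(2Y_r+5)$ coefficientwise.

For form (I), equation (7) gives
$$f_1=2\sum_ta_t\rho_{j-1,t},\qquad f_0=\sum_ta_t(4\rho_{j-1,t}-\rho_{j-1,t-1}),$$
and $b^\pm\le5^{\ell-j}\prod_{r<j}(2Y_r+5)$ coefficientwise. So all called labels have the required forms. By (4) and (8),
$$b^\pm\le5^\ell D_{j-1}<W_j/4\le Y_j,\qquad|\Psi(f_1)|\le4\cdot5^\ell D_{j-1}\omega_j/X_j<\omega_j.$$

For form (II), we have $b^\pm=0$, and $f_0,f_1$ again have form (II). By (4),
$$|\Psi(f_1)|\le2\cdot5^\ell D_{j-1}\omega_{j+1}<W_j/W_{j+1}<1/W_j\le\omega_j.$$

Labels of level $0$ have norm at most $5^\ell$, and $\|\mathbf k\|<m$. Each program makes six calls, which gives the number of states. ∎

### 6.4 Closed runs are long

**Lemma 9.** Let $f$ be an occurring label of level $j$. Consider a complete run of $P_j(f)$ in which $y_i+\bar y_i\le Y_i$ for all $i\le j$. Its effect $\Delta$ satisfies
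$$\Psi_j(\Delta)\le\omega_{j+1}+\Psi(f).$$
If $j\ge1$ and equality holds, then the loop in line 5 runs exactly $Y_j$ times.

*Proof.* For $j=0$, both sides equal $\Psi(\mathbf w+f)$. Let $j\ge1$ and put $b=b^+-b^-$. We bound the contribution of each line to $\Psi_j(\Delta)$.

Line 1 contributes $-1$. Lines 2 and 4 contribute $0$.

In line 3, each loop iteration changes $\Psi_{j-1}$ by at most $-\omega_j+\omega_j=0$, by induction. The other two calls together change it by at most $(2+b)\omega_j$. We have $\Psi_j=\Psi_{j-1}-\omega_jy_j$, and $y_j$ decreases by at most $Y_j$ over the line. So line 3 contributes at most $(Y_j+2+b)\omega_j$.

The calls in lines 5 and 6 do not touch $y_j$. Hence line 5 has at most $Y_j$ iterations. Each contributes at most $\omega_j+\Psi(f_1)$, which is strictly positive by Lemma 8. Line 6 contributes at most $\omega_j+\Psi(f_0)$.

The sum is at most
$$-1+(2Y_j+3)\omega_j+Y_j\Psi(f_1)+\Psi(f_0)+b\,\omega_j=\omega_{j+1}+\Psi(f).$$
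The inequality is strict if line 5 has fewer than $Y_j$ iterations. ∎

Consider a closed run at a configuration with state $h$ and $y_i+\bar y_i\le Y_i$ for all $i$. It consists of $\mathbf k$-transitions, which preserve $\Psi_\ell$, and complete runs of the programs at the hub. By Lemma 9 and (8), none of these increases $\Psi_\ell$. The total change is zero, so each attains equality in Lemma 9. Therefore:

$$\text{if such a closed run calls a program, then its length is at least }Y_\ell,\text{ and }y_\ell+\bar y_\ell=Y_\ell.\tag{9}$$

### 6.5 A closed run exists

Suppose that $y_i+\bar y_i=Y_i$ for all $i$. For now, let $p,w,z_1,\dots,z_g$ range over $\mathbb Z$. The *full run* of a program repeats every loop, at every level, until the counter that the loop decrements is zero.

Full runs of the hub programs keep the pairs nonnegative. Indeed, $P_{j-1}(-b^-\mathbf y_j)$ starts with $y_j=Y_j$, and $P_{j-1}(b^+\mathbf y_j)$ starts with $y_j=0$. These calls change $y_j$ monotonically by $-b^-$ and $b^+$ respectively, and $b^\pm\le Y_j$.

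For a label $f$ of level $j$, let $\bar f$ be its value with $\mathbf y_i$ replaced by $\mathbf c_{i-1}$ for all $i\le j$. Since $\Psi(\mathbf c_{i-1})=\omega_i$, we have $\Psi(\bar f)=\Psi(f)$.

The full run of $P_j(f)$ ends with $y_1=\dots=y_j=0$. Its effect outside the first $j$ pairs is $\mathbf c_j+\bar f$. This follows by induction: line 3 makes $Y_j+2+b^+-b^-$ calls, so the effect is
$$-\mathbf p+(Y_j+2+b^+-b^-)\mathbf c_{j-1}+Y_j(\mathbf c_{j-1}+\bar f_1)+(\mathbf c_{j-1}+\bar f_0)=\mathbf c_j+\bar f.$$

Thus, from the hub with all $y_j=0$, we can realize the effects
$$\mathbf k,\qquad\mathbf c_\ell,\qquad\mathbf c_\ell-\bar\rho_{\ell,t}\quad(1\le t\le g)$$
in any order. All of them lie in the kernel of $\Psi$. We now find a vanishing nonnegative combination.

Write $\prod_{i\le\ell}(X_i-\zeta)^{-1}=\sum_{s\ge0}\eta_s\zeta^s$ and $\Pi=W_1\cdots W_\ell$. The $\eta_s$ are positive rationals with sum $1/\Pi$. By (6),
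$$\sum_{t=1}^g\eta_{g-t}\,\bar\rho_{\ell,t}=\mathbf z_g-\sum_{i<\ell}X_i^{-g}\mathbf c_{i-1}.$$
Put
$$\theta=W_1-\sum_{i<\ell}X_i^{-g}W_1\cdots W_{i-1},\qquad\mu=\Pi/\theta.$$
By (4), $\theta\ge W_1-1\ge1$, so $\mu\sum_t\eta_{g-t}\le1$. Hence the combination
$$\Big(1-\mu\sum_t\eta_{g-t}\Big)\mathbf c_\ell+\mu\sum_t\eta_{g-t}(\mathbf c_\ell-\bar\rho_{\ell,t})+\mu\mathbf k$$
has nonnegative rational coefficients. It equals
$$\mathbf c_\ell+\mu\Big(\mathbf p-W_1\mathbf w+\sum_{i<\ell}X_i^{-g}\mathbf c_{i-1}\Big).$$
This vector is supported on $p$ and $w$. Its $w$-coordinate is $\Pi-\mu\theta=0$. Its price is zero, so its $p$-coordinate is zero too.

Clearing denominators gives a sequence of transitions of total effect zero, which we may order to begin with a program call. Let $v$ have state $h$, pairs $(y_j,\bar y_j)=(0,Y_j)$, and sufficiently large values on the other counters. The sequence is then an ordinary closed run at $v$.

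### 6.6 Conclusion

Let $u$ be the configuration after the first step of this closed run. Then $u\equiv v$ and $\|u-v\|=1$. By (9) and (3),
$$\operatorname{dist}(u,v)\ge Y_\ell-1\ge\tfrac14\,m^{(g-2)^{\ell-1}}.$$
For large $d$, take $g=\lfloor d/\log d\rfloor$ and $\ell=\lfloor(d-g-2)/2\rfloor$, adding an unused counter if necessary. Then $(g-2)^{\ell-1}=d^{(1/2-o(1))d}$. Every even $m\ge3^d$ exceeds both $4\cdot5^\ell+1$ and the number of states. This proves Theorem 2(b). ∎

**Reversibility domains.** The configuration $v$ lies in the reversibility domain of the first transition of the closed run. By (9), every element of that domain below $v$ has $y_\ell+\bar y_\ell=Y_\ell$. So some minimal element has norm at least $Y_\ell/2$.

Conversely, in any VASS, a reversible step can be undone within $L=(1+m)(2nm)^{2^{O(d)}d^{d/2}}$ steps by Theorem 2(a). The resulting closed run remains valid when all initial counters are truncated to $m(L+1)$. So minimal elements have norm at most $m(L+1)$. The optimal exponent for these norms is therefore $d^{(1/2+o(1))d}$.
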